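\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjC}{Conjecture $\mathbf{(C)}$}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\D}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Ellipsoids in the composite membrane problem]
{A characterization of ellipsoids and uniqueness of optimal configurations
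in the composite membrane problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a bounded open subset of $\R^n$ is an ellipsoid as soon as its
Newtonian potential agrees on its boundary with a convex quadratic polynomial.
No regularity, connectedness or stability is assumed.

This classifies the blowups of optimal composite membranes containing a small
amount of the heavier material. As a consequence, the uniqueness and convexity
conjecture of Chanillo, Grieser, Imai, Kurata and Ohnishi holds in that regime,
for every convex domain, every dimension and every ratio of positive densities.
The heavy region converges to an explicit ellipsoid. In the plane it is convex
even when the domain is not.

For the fractional Laplacian of any order $s\in(0,1)$, we prove that symmetry
breaking occurs in the same regime on every spherical shell.
\end{abstract}

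\maketitle

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain, and let $0<s\le1$
and $\al>0$. For a measurable set $D\subset\Om$, write $\lambda_\Om(\al,D)$ for
the lowest eigenvalue of
\begin{equation}\label{ev}
\begin{alignedat}{2}
(-\De)^su+\al\chi_Du&=\lambda u&&\quad\text{in }\Om,\\
u&=0&&\quad\text{in }\R^n\setminus\Om.
\end{alignedat}
\end{equation}
Given $0<A<|\Om|$, the composite membrane problem is
\begin{equation}\label{min}
\Lambda_\Om(\al,A)=\inf_{|D|=A}\lambda_\Om(\al,D).
\end{equation}
A minimizer $D$ is an \emph{optimal configuration}, and together with its
eigenfunction it forms an \emph{optimal pair} $(u,D)$. We call
$E=\Om\setminus D$ the \emph{heavy region} and put $m=|E|=|\Om|-A$. Sets are
identified up to null sets, and eigenfunctions up to constant factors.

For $s=1$, Chanillo, Grieser, Imai, Kurata and Ohnishi \cite{CGI} proposed the
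following, at least for the values of $\al$ that come from a physical membrane.

\begin{conjC}
If $\Om$ is convex, then
\begin{enumerate}[(i)]
\item the optimal configuration is unique, and
\item the heavy region is convex.
\end{enumerate}
\end{conjC}

\subsection{History}
It is proved in \cite{CGI} that optimal pairs exist and that $D$ is a sublevel
set of $u$. That paper also obtains uniqueness in the ball, non-uniqueness in
thin annuli and in dumbbells, and convexity of $E$ in smooth convex domains when
$\al$ is below a threshold depending on $A$. Later work has concentrated on the
regularity of the free boundary; see \cite{Sh,CK,CKT} and the recent paper
\cite{FMP}. Conjecture (C) does not follow from a general principle for
semilinear equations, since their solutions in convex domains may have nonconvex
level sets \cite{HNS}, even when they are stable \cite{Zh}.

The limit $m\to0$ was studied by Ferreri and Verzini \cite{FV} for a
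sign-changing weight arising in population dynamics. There the eigenfunction
concentrates, the limit problem is rotation invariant, and the optimal set is
asymptotically a ball. For two positive densities the limit problem is
anisotropic, and radial symmetrization cannot identify its solutions.

The case $s<1$ was introduced by Gonz\'alez, Lee and Lee \cite{GLL}, who asked
about the shape and the uniqueness of optimal configurations. They proved
uniqueness in the ball, and symmetry breaking in planar annuli of large radius
when $s<\frac12$.

\subsection{Main results}
Let $G$ be the fundamental solution of $-\De$ in $\R^n$, and let $N_E=G*\chi_E$
be the Newtonian potential of a bounded set $E$. Our first result is the rigidity
theorem on which the paper rests.

\begin{theorem}\label{thm-rigid}
Let $n\ge2$ and let $E\subset\R^n$ be a nonempty bounded open set. Suppose that
\begin{equation}\label{over}
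N_E=V\quad\text{on }\pa E
\end{equation}
for a convex polynomial $V$ of degree at most two. Then $E$ is an ellipsoid. Up
to translations and dilations, it is determined by the matrix $Q=D^2V$.
\end{theorem}

The ellipsoid can be computed. In a basis where
$Q=\operatorname{diag}(q_1,\dots,q_n)$, it is homothetic to
$\{\sum b_ix_i^2<1\}$, where $b$ is the only positive solution of
\begin{equation}\label{axes}
b_i=q_i+\fint_{\Sp^{n-1}}\frac{b_i\om_i^2}{\sum_jb_j\om_j^2}\dd\om,
\qquad i=1,\dots,n.
\end{equation}
We denote by $\cE(Q)$ the one that has unit volume and center $0$.

Every ellipsoid satisfies \eqref{over}: its interior potential is quadratic, and
one can add a large multiple of its defining polynomial. Convexity of $V$ cannot
be relaxed to $Q\ge-\e I$ for any $\e>0$. Indeed, on the boundary of a spherical
shell $N_E=c_1-c_2|x|^2$, and $c_2\to0$ as the shell becomes thin.

The classical converse of Newton's theorem, due to Dive \cite{Di} and Nikliborc
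\cite{Ni}, and to DiBenedetto and Friedman \cite{DF} in higher dimensions,
characterizes ellipsoids by assuming that $N_E$ is quadratic \emph{throughout}
$E$. With a hypothesis on $\pa E$ only, the earlier results known to us are
isotropic and characterize balls. Fraenkel \cite{Fr} treated $Q=0$. The case
where $n=2$ and $Q$ is a multiple of the identity is the rigidity of vortex
patches with negative angular velocity, proved by Hmidi \cite{Hm} under a
geometric assumption and by G\'omez-Serrano, Park, Shi and Yao \cite{GPSY} in
general.

We take from \cite{GPSY} the idea of testing the equilibrium condition against a
linear vector field and against the gradient of the torsion function. Their
argument closes with an isoperimetric inequality, which is sharp only for discs.
We adapt the linear field to the unknown set and decompose the resulting identity
along straight lines. What remains is a one-dimensional inequality that is sharp
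for all ellipsoids at once.

We now return to \eqref{min}. Let $\mu$ and $\phi>0$ be the first eigenvalue and
the $L^2$-normalized eigenfunction of \eqref{ev} with $\al=0$, and let
$M=\max\phi$. For $s=1$ and a maximum point $x_0$ of $\phi$, put
\begin{equation}\label{Q}
Q(x_0)=-\frac{D^2\phi(x_0)}{\al M}.
\end{equation}

\begin{theorem}\label{thm-convex}
Let $s=1$, let $\Om\subset\R^n$ be a bounded convex domain, and let
$I\subset(0,\infty)$ be compact. There is $m_0=m_0(\Om,I)>0$ such that, for
$\al\in I$ and $0<m<m_0$:
\begin{enumerate}[(i)]
\item The optimal pair is unique.
\item The heavy region $E$ is uniformly convex, with $C^2$ boundary.
\end{enumerate}
Moreover, fix $\al$, and let $x_E$ be the barycenter of $E$ and $x_0$ the maximum
point of $\phi$. As $m\to0$, we have $x_E\to x_0$ and
$m^{-1/n}(E-x_E)\to\cE(Q(x_0))$ in $C^2$.
\end{theorem}

The main difficulty is that a small heavy region is not a small perturbation of a
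level set of $\phi$. The oscillation of $\phi$ across $E$ and that of the
potential generated by $E$ are both of order $m^{2/n}$. After rescaling one finds
the nonlinear problem \eqref{over}, which has no small parameter.

The threshold $m_0$ comes from compactness and is not explicit. We do not settle
Conjecture (C) for the remaining volumes.

In the plane, convexity of the heavy region needs no geometric assumption on the
domain.

\begin{theorem}\label{thm-plane}
Let $s=1$, let $\Om\subset\R^2$ be any bounded Lipschitz domain, and let
$I\subset(0,\infty)$ be compact. For $\al\in I$ and $0<m<m_0(\Om,I)$, every
optimal heavy region is uniformly convex, with $C^2$ boundary. For fixed $\al$,
any sequence of such regions with $m\to0$ has a subsequence along which $x_E$
tends to a maximum point $x_0$ of $\phi$ and $m^{-1/2}(E-x_E)\to\cE(Q(x_0))$ in
$C^2$.
\end{theorem}

\begin{corollary}\label{cor-annulus}
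Let $s=1$, let $\Om$ be any planar annulus, and let $\al>0$. For small $m$, no
optimal configuration is rotationally symmetric. The aspect ratio $\theta>1$ of
the limiting ellipse is given by
\[
\frac{\theta(\theta-1)}{\theta+1}=\frac\mu\al .
\]
\end{corollary}

Our last result extends the non-uniqueness found in \cite{GLL} to all orders,
dimensions and radii, provided that $m$ is small. Its proof is an energy
comparison and does not use Theorem \ref{thm-rigid}.

\begin{theorem}\label{thm-break}
Let $0<s<1$, $\al>0$, and $\Om=\{x\in\R^n:R_1<|x|<R_2\}$ with $0<R_1<R_2$. If $m$
is small enough, no optimal configuration is rotationally symmetric.
\end{theorem}

\subsection{Equivalent problems}
Let $0<h<H$. The physical problem is to minimize the first Dirichlet eigenvalue
$\Theta$ of $-\De u=\Theta\rho u$ among densities $h\le\rho\le H$ of total mass
$h|\Om|+(H-h)m$. By \cite[Theorem 13]{CGI}, its solutions are the densities
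$h\chi_D+H\chi_E$, where $D$ solves \eqref{min} with $\al=(H-h)\Theta$ and
$\Theta$ is the minimal value. Since $\mu/H\le\Theta\le\mu/h$, this $\al$ stays
in a compact subset of $(0,\infty)$. Theorems \ref{thm-convex} and
\ref{thm-plane} therefore give uniqueness and convexity for every pair of
materials.

Problem \eqref{over} also has a meaning in fluid mechanics. For $n=3$ it
describes a homogeneous self-gravitating liquid at rest in the external potential
$V$ \cite{Ch}. For $n=2$ it describes a steady vortex patch in a linear flow, and
the elliptical solutions are those of Moore and Saffman \cite{MS} and Kida
\cite{Ki}. Theorem \ref{thm-rigid} says that for convex $V$ there are no other
solutions.

\subsection{Outline}
Sections \ref{sec-pre} and \ref{sec-basic} collect standard facts and estimate
how the eigenfunction depends on $E$. Theorem \ref{thm-rigid} is proved in
Section \ref{sec-class}, and the linearized problem is treated in Section
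\ref{sec-nondeg}. Section \ref{sec-blow} contains the blowup analysis, which
gives Theorem \ref{thm-plane} and Corollary \ref{cor-annulus}. Theorems
\ref{thm-convex} and \ref{thm-break} are proved in Sections \ref{sec-unique} and
\ref{sec-break}.

\section{Preliminaries}\label{sec-pre}

\subsection{Notations}
\begin{enumerate}
\item $\Sp$ is the unit sphere of $\R^n$, and $\fint\cdots\dd\om$ is the average
over $\Sp$. Surface measure is denoted by $\cH$.
\item Thus $\D G(z)=-z/(\cH(\Sp)|z|^n)$. For $n=2$ we take
$G(z)=-\frac1{2\pi}\log|z|$.
\item Put $\mathsf k(z)=|z|^{2s-n}$ if $2s<n$, and $\mathsf k(z)=1+|\log|z||$ if
$n=2$ and $s=1$. For $F\subset\Om$, let
\[
\si(F)=\sup_{x\in\Om}\int_F\mathsf k(x-y)\dd y.
\]
For $|F|\le\frac12$ we have $c|F|\le\si(F)\le C|F|^{2s/n}|\log|F||$.
\item Convergence of sets to an ellipsoid in $C^2$ means that their boundaries
are radial graphs about its center, and that the radial functions converge in
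$C^2(\Sp)$.
\item The constants $c,C>0$ may depend on $\Om$, $s$ and a compact set
$I\subset(0,\infty)$ containing $\al$. They never depend on $m$.
\end{enumerate}

\subsection{Potentials}
If $f$ is bounded and $F$ is a bounded set, then $G*(f\chi_F)$ belongs to
$W^{2,p}_{loc}\cap C^{1,\gamma}_{loc}$ for all $p<\infty$ and $\gamma<1$, and
\begin{equation}\label{grad}
|\D G*(f\chi_F)|\le C\|f\|_\infty|F|^{1/n}.
\end{equation}
We also use the classical regularity of single layer potentials
\cite[\S14]{Mi}.

\begin{lemma}\label{lem-layer}
Let $F$ be a bounded $C^{1,1/2}$ domain and
$\psi(x)=\int_{\pa F}G(x-y)g(y)\dd\cH(y)$. If $g$ is bounded, then
$\psi\in C^{1/2}(\overline F)$. If $g\in C^{1/2}(\pa F)$, then
$\|\psi\|_{C^{1,1/4}(\overline F)}\le C\|g\|_{C^{1/2}}$, where $C$ depends only
on the diameter and the $C^{1,1/2}$ character of $F$.
\end{lemma}

\subsection{The Dirichlet problem}
When $s<1$ we only consider smooth domains. Let $\cG$ be the Green operator of
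$(-\De)^s$ in $\Om$. Its kernel satisfies $0\le G_\Om(x,y)\le C\mathsf k(x-y)$.
By global H\"older estimates (\cite[Theorem 8.29]{GT} for $s=1$ and \cite{RS} for
$s<1$), $\cG$ is compact from $L^\infty(\Om)$ to $C(\overline\Om)$.

Optimal pairs exist by \cite{CGI,GLL}. When $s=1$, each of them satisfies
$E=\{u>t\}$ for some $t\ge0$, where $u$ is taken positive
\cite[Theorem 1]{CGI}.

If $s=1$ and $\Om$ is convex, then $D^2\log\phi\le-\pi^2(\diam\Om)^{-2}$. For
smooth strictly convex domains this follows from \cite[Theorem 1.5]{AC}, and the
general case follows by approximation. In particular, convex domains have the
following property:
\begin{equation}\label{ND}
\phi\text{ has exactly one maximum point }x_0,\text{ and }D^2\phi(x_0)<0.
\end{equation}
This is all that we shall use about convex domains.

\section{Basic properties}\label{sec-basic}

For any measurable $E\subset\Om$, let $a_E=\lambda_\Om(\al,\Om\setminus E)-\al$,
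and let $u_E$ be the positive $L^2$-normalized eigenfunction. Then
\begin{equation}\label{green}
u_E=\cG\big((a_E+\al\chi_E)u_E\big),\qquad a_\emptyset=\mu,\qquad
u_\emptyset=\phi.
\end{equation}
Optimal heavy regions are the minimizers of $a_E$ under the constraint $|E|=m$.

\begin{lemma}\label{lem-dep}
If $|E_1|$ and $|E_2|$ are small enough, then
\[
\|u_{E_1}-u_{E_2}\|_\infty\le C\si(E_1\triangle E_2).
\]
In particular, $\|u_E-\phi\|_\infty\le C\si(E)$ for small $|E|$.
\end{lemma}

\begin{proof}
Write $u_j=u_{E_j}$, $a_j=a_{E_j}$ and $\si=\si(E_1\triangle E_2)$. We have
$\mu-\al\le a_j\le\mu$. Iterating Young's inequality in \eqref{green} gives
$\|u_j\|_\infty\le C$. The Rayleigh principle then gives
$|a_1-a_2|\le C|E_1\triangle E_2|\le C\si$, and likewise $|\mu-a_j|\le C|E_j|$.
Since $\cG$ is compact and $\mu$ is simple, $u_j\to\phi$ uniformly as
$|E_j|\to0$.

The difference $w=u_1-u_2$ satisfies
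\[
w=\cG\big((a_1+\al\chi_{E_1})w\big)+f,\qquad
f=\cG\big((a_1-a_2+\al\chi_{E_1}-\al\chi_{E_2})u_2\big),
\]
and $\|f\|_\infty\le C\si$. Suppose that $\|w\|_\infty/\si\to\infty$ along a
sequence with $|E_j|\to0$. By compactness, a subsequence of $w/\|w\|_\infty$
converges uniformly to a nonzero solution of $w_0=\mu\cG w_0$, that is, to a
nonzero multiple of $\phi$. But $\int w(u_1+u_2)=0$, so $\int w_0\phi=0$. This is
a contradiction.
\end{proof}

In the plane we need one more term of the expansion.

\begin{lemma}\label{lem-exp}
Let $n=2$ and $s=1$, and let $K\subset\Om$ be compact. If $E\subset K$ and
$m=|E|$ is small, then
\begin{gather}
u_E=\phi+\al\,G*(\phi\chi_E)+O(m)\quad\text{on }K,\label{exp-u}\\
\mu-a_E=\al\int_Eu_E\phi+O(m^2),\label{exp-a}
\end{gather}
with constants depending also on $K$.
\end{lemma}

\begin{proof}
Write $u=u_E$. By Lemma \ref{lem-dep}, $u-\phi=O(m|\log m|)$. Hence
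\[
\int u\phi=1-\tfrac12\|u-\phi\|_2^2=1+O(m).
\]
Testing the equation with $\phi$ gives $(\mu-a_E)\int u\phi=\al\int_Eu\phi$, and
\eqref{exp-a} follows.

Let $w=u-\phi-\al\cG(u\chi_E)$. The operator $\cG^2$ has a bounded kernel, so
\[
w-\mu\cG w=\al\mu\,\cG^2(u\chi_E)+(a_E-\mu)\cG u=O(m).
\]
Also $\int w\phi=\int u\phi-1-\frac\al\mu\int_Eu\phi=O(m)$. On
$C(\overline\Om)$, the operator $\mathrm{Id}-\mu\cG$ is Fredholm and its kernel
is spanned by $\phi$. Therefore $w=O(m)$. Finally $G_\Om(x,y)-G(x-y)$ is bounded
on $K\times K$, and $G*((u-\phi)\chi_E)=O(m^2\log^2m)$. This proves
\eqref{exp-u}.
\end{proof}

\section{Classification of global solutions}\label{sec-class}

In this section $E$ and $V$ are as in Theorem \ref{thm-rigid}. We place the
origin at the barycenter of $E$ and set
\[
U=N_E-V,\qquad p=U\chi_E.
\]
Then $U\in C^1(\R^n)$, $-\De U=1+\tr Q>0$ in $E$, and $U=0$ on $\pa E$. So $p$ is
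Lipschitz in $\R^n$, and it is smooth and positive in $E$. Define
\[
T=\int_Ep,\qquad B=\frac1T\int_E\D p\otimes\D p,\qquad
\Sigma=\int_Ex\otimes x\dd x.
\]
Both matrices are positive definite. Testing the equation with the compactly
supported function $(p-\e)_+$ and letting $\e\to0$, we obtain
\begin{equation}\label{trace}
\tr B=1+\tr Q.
\end{equation}

For $\om\in\Sp$ and $z\in\om^\perp$, consider the section
$E_{z,\om}=\{\tau\in\R:z+\tau\om\in E\}$, and put
\[
W(\om)=\frac14\int_{\om^\perp}\int_{E_{z,\om}}\int_{E_{z,\om}}
|\tau-\tau'|\dd\tau\dd\tau'\dd z.
\]
The next lemma is the tensor virial identity \cite{Ch}, written along lines.

\begin{lemma}\label{lem-virial}
For every $n\times n$ matrix $P$,
\begin{equation}\label{virial}
T\tr P=\fint(\om\cdot P\om)\,W(\om)\dd\om+\tr(P^{\mathsf T}Q\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives
\[
T\tr P=-\int_{\R^n}Px\cdot\D p=-\int_EPx\cdot\D N_E+\int_EPx\cdot\D V.
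\]
The last term equals $\tr(P^{\mathsf T}Q\Sigma)$ because $\int_Ex\dd x=0$. In the
other term we use that $\D G$ is odd, and then write $y=x+\rho\om$:
\begin{align*}
-\int_EPx\cdot\D N_E
&=\frac1{2\cH(\Sp)}\int_E\int_E\frac{(x-y)\cdot P(x-y)}{|x-y|^n}\dd y\dd x\\
&=\frac12\fint(\om\cdot P\om)\int_E\int_0^\infty
\chi_E(x+\rho\om)\,\rho\dd\rho\dd x\dd\om.
\end{align*}
Writing $x=z+\tau\om$ shows that the inner double integral is $2W(\om)$.
\end{proof}

\begin{lemma}\label{lem-chord}
For every $\om\in\Sp$ we have $(\om\cdot B\om)W(\om)\ge T$. If equality holds,
then $\pa_\om^2p=-\om\cdot B\om$ in $E$, and $E_{z,\om}$ is empty or an interval
for almost every $z$.
\end{lemma}

\begin{proof}
Each section $E_{z,\om}$ is a countable union of disjoint open intervals, and $p$
vanishes at their endpoints. For $x=z+\tau\om\in E$, let $\xi(x)=\tau-\tau_0$,
where $\tau_0$ is the midpoint of the interval containing $\tau$. Integrating by
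parts on each interval gives $T=-\int_E\xi\,\pa_\om p$. On an interval of length
$\ell$,
\[
\int\xi^2\dd\tau=\frac{\ell^3}{12}=\frac14\iint|\tau-\tau'|\dd\tau\dd\tau'.
\]
Hence $\int_E\xi^2\le W(\om)$, with equality only if almost every section has at
most one component. By the Cauchy--Schwarz inequality,
\[
T^2\le\int_E\xi^2\int_E(\pa_\om p)^2\le W(\om)\,T\,\om\cdot B\om.
\]
If equality holds, then $\pa_\om p=-\kappa\xi$ almost everywhere in $E$, for a
constant $\kappa$. Multiplying by $\pa_\om p$ and integrating gives
$\kappa=\om\cdot B\om$. We differentiate along almost every line and use that $p$
is smooth in $E$ to get $\pa_\om^2p=-\om\cdot B\om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Taking $P$ antisymmetric in \eqref{virial} shows that $Q\Sigma$ is symmetric. So
$Q$ and $\Sigma$ commute, and we choose axes in which both are diagonal. Since
$T=-\int_Ex_i\pa_ip$, the Cauchy--Schwarz inequality gives
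$\Sigma_{ii}B_{ii}\ge T$. Now take $P=B$ in \eqref{virial}. By Lemma
\ref{lem-chord} and $q_i\ge0$,
\[
T\tr B=\fint(\om\cdot B\om)W(\om)\dd\om+\sum_iq_i\Sigma_{ii}B_{ii}
\ge T(1+\tr Q).
\]
By \eqref{trace} this is an equality. Hence equality holds in Lemma
\ref{lem-chord} for almost every $\om$, and $D^2p=-B$ in $E$.

On each component of $E$, then, $p$ is a strictly concave quadratic polynomial
which is positive inside and zero on the boundary. So each component is an
ellipsoid. If there were two of them, an open set of lines would meet both,
contrary to the equality case of Lemma \ref{lem-chord}. Thus, for some $c_0>0$,
\begin{equation}\label{ell}
E=\{x\cdot Bx<c_0\},\qquad U=\tfrac12(c_0-x\cdot Bx)\quad\text{in }E.
\end{equation}
In particular $\Sigma$ is a multiple of $B^{-1}$, so
$B=\operatorname{diag}(b_1,\dots,b_n)$.

It remains to determine $b$. For $x\in E$, let $\ell(x,\om)$ be the distance from
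$x$ to $\pa E$ in the direction $\om$. By \eqref{ell},
$\ell(x,\om)-\ell(x,-\om)=-2\,\om\cdot Bx/\om\cdot B\om$. Polar coordinates about
$x$ give
\[
\D N_E(x)=\fint\om\,\ell(x,\om)\dd\om
=-\fint\om\,\frac{\om\cdot Bx}{\om\cdot B\om}\dd\om.
\]
Comparing this with $\D N_E=\D V-Bx$, we find $\D V(0)=0$ and the system
\eqref{axes}. That system says that $b$ is a critical point of
\[
\sum_i(b_i-q_i\log b_i)-\fint\log\Big(\sum_jb_j\om_j^2\Big)\dd\om,
\]
which is strictly convex on $(0,\infty)^n$. So $b$ is unique. It follows that
$b_i=b_j$ whenever $q_i=q_j$, and hence $B$ depends only on $Q$.
\end{proof}

\begin{corollary}\label{cor-mono}
The center of $E$, taken as the origin, is a critical point of $V$. Moreover
$x\cdot\D U(x)<0$ for all $x\in\R^n\setminus\{0\}$.
\end{corollary}

\begin{proof}
We saw that $\D V(0)=0$, so $x\cdot\D V\ge0$. In the formula
$\pa_iN_E(x)=-\int_{\pa E}G(x-y)\nu_i(y)\dd\cH(y)$, where $\nu$ is the outer
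normal, pair each $y$ with its reflection in $\{y_i=0\}$. Since $G$ is radially
decreasing, $x_i\pa_iN_E(x)<0$ whenever $x_i\ne0$.
\end{proof}

\section{Nondegeneracy}\label{sec-nondeg}

We now show that the linearization of \eqref{over} at fixed volume has trivial
kernel. The function $g$ below is the normal displacement of the boundary. The
proof again works line by line.

\begin{lemma}\label{lem-nondeg}
Let $Q$ be positive definite, and let $E$ and $U$ be as in \eqref{ell}. Suppose
that $g\in C(\pa E)$ has zero integral and that its single layer potential $\psi$
satisfies
\[
|\D U|\,g=\psi+c_1\quad\text{on }\pa E
\]
for some constant $c_1$. Then $g=0$.
\end{lemma}

\begin{proof}
Let $f=\psi+c_1$. Two applications of Lemma \ref{lem-layer} give
$g\in C^{1/2}(\pa E)$ and then $f\in C^1(\overline E)$. For $y\in\pa E$ and
$\om\cdot\nu(y)<0$, let $y'=y+\ell\om$ be the other endpoint of the chord from
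$y$ in the direction $\om$. By Fubini's theorem and polar coordinates about $y$,
\begin{align*}
\int_E|\D f|^2
&=\int_{\pa E}g(y)\int_E\D f(x)\cdot\D G(x-y)\dd x\dd\cH(y)\\
&=\fint\int_{\{\om\cdot\nu<0\}}
\frac{f(y)\,(f(y)-f(y'))}{|\D U(y)|}\dd\cH(y)\dd\om.
\end{align*}
Let $z$ be the projection of $y$ onto $\om^\perp$. Along the chord, $U$ is a
parabola which vanishes at both ends. Therefore
\[
\frac{\dd\cH(y)}{|\D U(y)|}=\frac{\dd z}{|\pa_\om U(y)|}
=\frac{2\dd z}{\ell\;\om\cdot B\om}.
\]
Replacing $\om$ by $-\om$ exchanges $y$ and $y'$. We average the two expressions
and apply the Cauchy--Schwarz inequality on each chord:
\[
\int_E|\D f|^2
=\fint\int\frac{(f(y)-f(y'))^2}{\ell\;\om\cdot B\om}\dd z\dd\om
\le\fint\int_E\frac{(\pa_\om f)^2}{\om\cdot B\om}\dd x\dd\om.
\]
By \eqref{axes}, the right-hand side equals
$\sum_i(1-q_i/b_i)\int_E(\pa_if)^2$. All $q_i$ are positive, so $f$ is constant
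in $\overline E$. Then $g$ is a multiple of $1/|\D U|$ with zero integral, and
$g=0$.
\end{proof}

\section{Blowups}\label{sec-blow}

In this section $s=1$, and we assume that either $n=2$ or \eqref{ND} holds. Let
$E=\{u>t\}$ be an optimal heavy region with $\al\in I$, where $u=u_E$. Put
$\e=m^{1/n}$. All limits are taken as $m\to0$.

By Lemma \ref{lem-dep}, $u\to\phi$ uniformly. Since $|\{u>t\}|=m$, it follows
that $t\to M$. So $E$ lies in a shrinking neighborhood of $\{\phi=M\}$. Fix a
compact neighborhood $K\subset\Om$ of that set, and write
\begin{equation}\label{split}
u=v+\al\,G*(u\chi_E),\qquad -\De v=a_Eu\quad\text{in }\Om.
\end{equation}
Then $v\to\phi$ uniformly. Interior estimates show that $u$ is bounded in
$C^1_{loc}(\Om)$, and then that $v\to\phi$ in $C^2(K)$.

Let $z^*\in E$ be a maximum point of $u$. By \eqref{grad},
$|\D v(z^*)|\le C\e$, and so
\begin{equation}\label{slope}
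|\D v(x)|+|\D u(x)|\le C(\e+|x-z^*|)
\end{equation}
in a ball of fixed radius about $z^*$. Some point within distance $C\e$ of $z^*$
lies outside $E$. Hence
\begin{equation}\label{level}
t\ge\max u-C\e^2.
\end{equation}

\begin{lemma}\label{lem-diam}
We have $\diam E\le C\e$.
\end{lemma}

\begin{proof}
Assume first \eqref{ND}. Then $D^2v\le-c$ in a fixed ball about $x_0$, which
contains $E$. For $x\in E$, \eqref{level} and \eqref{grad} give
\[
-C\e^2\le u(x)-u(z^*)\le-\tfrac c2|x-z^*|^2+C\e|x-z^*|.
\]
Thus $|x-z^*|\le C\e$.

Now let $n=2$, and put $L=\frac m{4\pi}\log\frac1m$. Let $E'$ be a disc of area
$m$ centered at a maximum point of $\phi$. On $E'$ we have $\phi=M+O(m)$ and
$N_{E'}=L+O(m)$. So \eqref{exp-u} gives $u_{E'}=M(1+\al L)+O(m)$ there. Since
$a_E\le a_{E'}$, \eqref{exp-a} yields
\[
mM\max u\ge\int_Eu\phi\ge mM^2(1+\al L)-Cm^2.
\]
By \eqref{level}, $t\ge M(1+\al L)-Cm$. On the other hand $\phi\le M$, and $G$ is
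bounded below on bounded sets. So \eqref{exp-u} also gives
$u\le M(1+\al N_E)+Cm$ on $K$. We conclude that $N_E\ge L-Cm$ on $E$.

The set $F=E/\e$ has unit area, and $N_E(\e y)=L+mN_F(y)$. Hence $N_F\ge-C$ on
$F$, which implies
\[
\int_F\log_+|y-y'|\dd y'\le C_1\quad\text{for every }y\in F.
\]
With $R=e^{3C_1}$, every disc $B_R(y)$ with $y\in F$ therefore contains more than
half of $F$. Any two such discs meet, so $\diam F\le2R$.
\end{proof}

Let $z$ be any point within distance $C\e$ of $E$. We rescale by
\[
F_\e=\frac{E-z}\e,\qquad U_\e(y)=\frac{u(z+\e y)-t}{\al M\e^2},\qquad
w_\e(y)=\frac{u(z+\e y)}M.
\]
Then $|F_\e|=1$ and $F_\e=\{U_\e>0\}\subset B_R$ for a fixed $R$. By
\eqref{split},
\begin{equation}\label{resc}
U_\e=G*(w_\e\chi_{F_\e})-V_\e,\qquad
V_\e(y)=-\frac{v(z+\e y)}{\al M\e^2}+\text{const}.
\end{equation}

\begin{lemma}\label{lem-blow}
Every sequence with $m\to0$ has a subsequence along which $\al$ converges, $z$
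tends to a maximum point $x_0$ of $\phi$, and the following hold.
\begin{enumerate}[(i)]
\item $V_\e\to V$ in $C^2_{loc}(\R^n)$, where $V$ is a convex polynomial whose
Hessian is $Q(x_0)$, computed with the limit of $\al$.
\item $F_\e$ converges in $C^2$ to a translate $F$ of $\cE(Q(x_0))$, centered at
a critical point of $V$.
\item $U_\e\to U=N_F-V$ in $C^{1,1/2}_{loc}(\R^n)$, and $F=\{U>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\al$ and $z$ converge. Then $D^2V_\e\to Q=Q(x_0)\ge0$ locally
uniformly, and $w_\e\to1$ in $C^1_{loc}$. The vector $\D V_\e(0)$ is bounded by
\eqref{slope}. The number $V_\e(0)$ is bounded because $U_\e$ vanishes somewhere
in $\overline B_R$. This gives (i) along a subsequence.

Passing to a further subsequence, $\chi_{F_\e}$ converges weakly-$*$ in
$L^\infty$ to a function $\rho\ge0$ with $\int\rho=1$. Then
$U_\e\to U=G*\rho-V$ in $C^{1,1/2}_{loc}$, and
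\[
\chi_{\{U>0\}}\le\rho\le\chi_{\{U\ge0\}}.
\]
Now $U\in W^{2,2}_{loc}$ and $-\De U\ge\tr Q=\mu/\al>0$. Since $D^2U$ vanishes
almost everywhere on $\{U=0\}$, this set is null. So $\rho=\chi_F$, where
$F=\{U>0\}$ is a bounded open set of unit volume, and $N_F=V$ on $\pa F$. Theorem
\ref{thm-rigid} and Corollary \ref{cor-mono} identify $F$, and (iii) follows.

By Corollary \ref{cor-mono}, $U$ has negative derivative along all rays from the
center of $F$. Hence $\pa F_\e$ is a radial graph converging to $\pa F$ in
$C^{1,1/2}$, and $|\D U_\e|\ge c$ on it. Furthermore,
\[
\pa_i\big(G*(w_\e\chi_{F_\e})\big)
=G*(\chi_{F_\e}\pa_iw_\e)-\int_{\pa F_\e}G(\cdot-y)\,w_\e\nu_i\dd\cH(y).
\]
By Lemma \ref{lem-layer} and Schauder estimates for $v$, the functions $U_\e$ are
bounded in $C^{2,1/4}(\overline F_\e)$. So the normal $-\D U_\e/|\D U_\e|$ is
bounded in $C^{1,1/4}(\pa F_\e)$. The radial functions are therefore bounded in
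$C^{2,1/4}(\Sp)$, and they converge in $C^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-plane}]
The convergence is contained in Lemma \ref{lem-blow}. A set which is close enough
to an ellipsoid in $C^2$ is uniformly convex. So the same lemma excludes any
sequence of counterexamples with $\al\in I$ and $m\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-annulus}]
A nonempty convex subset of an annulus is not rotationally symmetric. Since
$\phi$ is radial, $q_1=0$ and $q_2=\mu/\al$. For $n=2$ the average in
\eqref{axes} equals $\sqrt{b_i}/(\sqrt{b_1}+\sqrt{b_2})$. With
$\theta=\sqrt{b_2/b_1}$, the system becomes
\[
b_1=\frac1{1+\theta},\qquad \theta^2b_1=\frac\mu\al+\frac\theta{1+\theta}.
\]
Eliminating $b_1$ gives the formula.
\end{proof}

\section{Uniqueness of optimal configuration}\label{sec-unique}

\begin{proof}[Proof of Theorem \ref{thm-convex}]
Condition \eqref{ND} holds, so (ii) and the convergence follow from Lemma
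\ref{lem-blow} as above. Suppose that (i) fails. Then, along a sequence with
$m\to0$ and $\al$ convergent, there are two distinct optimal heavy regions $E_1$
and $E_2$. We mark the objects of Section \ref{sec-blow} with an index $j=1,2$
and omit the index $\e$. Let $\si=\si(E_1\triangle E_2)$. The matrix $Q=Q(x_0)$
is positive definite.

\medskip
\textbf{Step 1.} \emph{The two regions have the same blowup.}
Lemma \ref{lem-dep} gives $\|u_1-u_2\|_\infty\le C\si$, and \eqref{split} then
gives $\|v_1-v_2\|_\infty\le C\si$. Both regions have the same eigenvalue $a$, so
$-\De(v_1-v_2)=a(u_1-u_2)$. By interior estimates,
\begin{equation}\label{dv}
\|u_1-u_2\|_{L^\infty(\Om)}+\|\D v_1-\D v_2\|_{L^\infty(K)}\le C\si.
\end{equation}
Note that $\si\le C\e^2|\log\e|$.

The functions $v_j$ are uniformly concave in a fixed ball about $x_0$. Let $z$ be
the maximum point of $v_1$ in that ball. By \eqref{dv}, $\D v_j(z)=o(\e)$ for
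both $j$. Since $|\D v_j|\le C\e$ on $E_j$, uniform concavity shows that $z$ is
within distance $C\e$ of both regions. We rescale both of them about $z$. Then
$\D V_j(0)\to0$, so the only critical point of each limiting polynomial is $0$.
By Lemma \ref{lem-blow}, along a subsequence $F_1$ and $F_2$ both converge to
$F=\cE(Q)$, and $U_1$ and $U_2$ converge to the same function $U$.

\medskip
\textbf{Step 2.} \emph{The normalized difference.}
Let $r_1,r_2,r$ be the radial functions of $F_1,F_2,F$. Set
\[
\de=\|r_1-r_2\|_\infty>0,\qquad \eta_\e=\frac{r_1-r_2}\de,\qquad
g_\e=\frac{\chi_{F_1}-\chi_{F_2}}\de,\qquad \psi_\e=G*g_\e.
\]
The function $g_\e$ is supported in a fixed shell $\{c\le|y|\le R\}$, and the
integral of $|g_\e|$ along any ray from the origin is at most $1$. Hence
\begin{equation}\label{growth}
\int_{B_\rho(y)}|g_\e|\le C\rho^{n-1}\quad\text{for all }y\in\R^n,\ \rho>0.
\end{equation}
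Summing over dyadic shells, we see that the ball $B_\rho(y)$ contributes at most
$C\rho|\log\rho|$ to $(|G|*|g_\e|)(y)$ when $\rho<\frac12$. It follows that
$|G|*|g_\e|$ is bounded on $B_{2R}$ and that the functions $\psi_\e$ are
equicontinuous there. Undoing the scaling, \eqref{growth} also gives the improved
bound
\begin{equation}\label{sigma}
\si\le C\de\e^2|\log\e|.
\end{equation}

By \eqref{resc},
\[
\frac{U_1-U_2}\de=\psi_\e+G*\big((w_2-1)g_\e\big)
+\frac{G*\big((w_1-w_2)\chi_{F_1}\big)}\de-\frac{V_1-V_2}\de.
\]
On $B_{2R}$ the second term tends to zero uniformly, because $w_2\to1$. By
\eqref{dv}, the third term is $O(\si/\de)$, and the gradient of the fourth is
$O(\si/(\e\de))$. Both quantities tend to zero by \eqref{sigma}. So there are
constants $c_\e$ such that
\begin{equation}\label{diff}
\frac{U_1-U_2}\de=\psi_\e+c_\e+o(1)\quad\text{uniformly on }B_{2R}.
\end{equation}

\medskip
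\textbf{Step 3.} \emph{Passage to the limit.}
Let $\kappa(\om)=-\om\cdot\D U(r(\om)\om)>0$. Since $U_j(r_j\om)=0$, the mean
value theorem gives
\[
(U_1-U_2)(r_1\om)=U_2(r_2\om)-U_2(r_1\om)=\de\,(\kappa+o(1))\,\eta_\e.
\]
Together with \eqref{diff}, this yields
\[
\kappa\,\eta_\e=\psi_\e(r_1\om)+c_\e+o(1)\quad\text{uniformly on }\Sp.
\]
In particular $c_\e$ is bounded. Along a subsequence $c_\e$ converges and
$\psi_\e$ converges uniformly. Therefore $\eta_\e$ converges uniformly to some
$\eta\in C(\Sp)$ with $\|\eta\|_\infty=1$.

It follows that $g_\e\dd y$ converges weakly to the measure $g\dd\cH$ on $\pa F$,
where $g(r\om)=\eta(\om)\,\om\cdot\nu$. By \eqref{growth}, the limit $\psi$ of
$\psi_\e$ is the single layer potential of $g$. We have $\int_{\pa F}g=0$ because
$|F_1|=|F_2|$. Since $\kappa=|\D U|\,\om\cdot\nu$, the limiting equation is
$|\D U|\,g=\psi+\text{const}$ on $\pa F$. Lemma \ref{lem-nondeg} gives $g=0$,
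which contradicts $\|\eta\|_\infty=1$.
\end{proof}

\section{Symmetry breaking}\label{sec-break}

Let $0<s<1$ and $\Om=\{R_1<|x|<R_2\}$. The largest possible value of $\mu-a_E$ is
$\al M^2m$ to first order. We show that, at the next order, a small ball does
better than any radial set.

\begin{lemma}\label{lem-ball}
Let $E$ be a ball of small volume $m$ centered at a maximum point $x_0$ of
$\phi$. Then $\mu-a_E\ge\al M^2m+c\,m^{1+2s/n}$.
\end{lemma}

\begin{proof}
Let $\rho$ be the radius of $E$. Fix a nonzero $\zeta_0\in C_c^\infty(B_1)$ with
$\zeta_0\ge0$. Put $\zeta(x)=\zeta_0((x-x_0)/\rho)$ and $f=\phi+\tau\zeta$, where
$0<\tau<1$. Since $\phi$ is an eigenfunction,
\[
\|(-\De)^{s/2}f\|_2^2-\mu\|f\|_2^2\le\tau^2\|(-\De)^{s/2}\zeta\|_2^2
\le C\tau^2m\rho^{-2s}.
\]
The function $\phi$ is smooth in $\Om$, so $\phi\ge M-C\rho^2$ on $E$. Hence
$\int_Ef^2\ge m(M^2-C\rho^2+c\tau)$. The Rayleigh principle gives
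\[
(\mu-a_E)\|f\|_2^2\ge\al m(M^2-C\rho^2+c\tau)-C\tau^2m\rho^{-2s}.
\]
Choose $\tau$ to be a small fixed multiple of $\rho^{2s}$. The claim follows,
because $\|f\|_2^2\le1+Cm$ and $\rho^2+m=o(\rho^{2s})$.
\end{proof}

\begin{lemma}\label{lem-radial}
Let $0<\beta<\min\{1,2s\}$. If $E\subset\Om$ is rotationally symmetric and has
small volume $m$, then $\mu-a_E\le\al M^2m+C_\beta m^{1+\beta}$.
\end{lemma}

\begin{proof}
For $x,y\in\Om$ we have $\mathsf k(x-y)\le C|x-y|^{\beta-n}$. Also, for
$R_1<r<R_2$,
\[
\int_{|y|=r}|x-y|^{\beta-n}\dd\cH(y)\le C_\beta\big||x|-r\big|^{\beta-1}.
\]
The radii that occur in $E$ form a set of length at most $Cm$. Integrating in $r$
gives $\si(E)\le C_\beta m^\beta$. By the Rayleigh principle and Lemma
\ref{lem-dep},
\[
\mu-a_E\le\al\int_Eu_E^2\le\al m(M+C_\beta m^\beta)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-break}]
Since $n\ge2$ and $s<1$, we can choose $\beta$ with $2s/n<\beta<\min\{1,2s\}$. By
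the two lemmas, for small $m$ the ball has a strictly smaller eigenvalue than
every rotationally symmetric set of the same volume.
\end{proof}

\end{document}
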